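\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmint}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Mirror symmetry for the real loci of Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, near the large complex structure limit, the real loci of two Batyrev--Borisov mirror Calabi--Yau varieties have isomorphic cohomology groups once $2$ is inverted. The isomorphism preserves the degree, holds in every dimension and does not require smooth crepant resolutions. It exchanges a twist of the real structure on one side with a twist of the coefficients on the other. The same holds for Clarke dual Landau--Ginzburg models and for the torus fibrations of Gross. In the smooth case we compute the defect at the prime $2$ in terms of Hodge numbers. For instance, the orders of the first homology groups of the real quintic and of its real mirror differ exactly by the factor $2^{100}$.
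\end{abstract}

\maketitle

\section{Introduction}

The first test of mirror symmetry between $n$-dimensional Calabi--Yau varieties $X$ and $\check X$ is the equality $h^{p,q}(X)=h^{n-p,q}(\check X)$. Batyrev and Borisov \cite{BB} proved it for complete intersections in toric varieties. Both members of such a pair can be defined over $\R$, and one may ask what mirror symmetry says about their real loci $\R X$ and $\R\check X$.

The known answers concern cohomology with $\Z_2$ coefficients, and they relate $\R X$ to the \emph{complex} mirror. Casta\~no-Bernard and Matessi \cite{CBM} found an exact sequence which computes this cohomology for threefolds with a Lagrangian torus fibration. Arg\"uz and Prince \cite{AP1} identified its connecting map with the squaring of divisors in $\check X$, and Matessi \cite{Ma} treated real structures twisted by a section. For hypersurfaces of any dimension, Matessi and Renaudineau \cite{MR} obtained a criterion for connectedness in terms of a divisor on $\check X$. At first sight the two real loci themselves look unrelated: the first Betti number mod $2$ is $29$ for the standard real quintic and $101$ for its mirror \cite{AP1}.

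We show that this difference is confined to the prime $2$. Away from $2$, mirror real loci have the same cohomology groups.

\subsection{Real Batyrev--Borisov pairs}\label{intro:BB}
Let $M_0$ and $N_0$ be dual lattices of rank $n+r$. Let
\[ \Delta=\conv(\Delta_1\cup\dots\cup\Delta_r)\subset M_{0,\R},\qquad \nabla=\conv(\nabla_1\cup\dots\cup\nabla_r)\subset N_{0,\R} \]
be reflexive polytopes with dual nef partitions \cite{Bo}. The case $r=1$ is that of hypersurfaces. Choose lattice triangulations $T$ of $\partial\Delta$ and $\check T$ of $\partial\nabla$, whose fans carry strictly convex piecewise linear functions $h$ and $\check h$. The triangulations need not be unimodular, and they need not use all lattice points. The fan of $\check T$ defines a toric orbifold $P$, with a divisor $D_v$ for each vertex $v$ of $\check T$. The fan of $T$ defines $\check P$.

Assign signs $\varepsilon_m=\pm1$ to the vertices $m$ of $T$ and $\eta_v=\pm1$ to the vertices $v$ of $\check T$. For small $t>0$, let $X_\varepsilon\subset P$ and $\check X_\eta\subset\check P$ be cut out respectively by
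\[ f_i=-1+\sum_{m\in\Delta_i}\varepsilon_m t^{h(m)}x^m,\qquad \check f_i=-1+\sum_{v\in\nabla_i}\eta_v t^{\check h(v)}y^v\qquad(1\le i\le r), \]
where the sums run over vertices. These are the real Calabi--Yau varieties produced by Viro's patchworking \cite{Vi}. By the real locus of an orbifold we mean the space of isomorphism classes of real points of the stack, which is described in \S\ref{realtoric}. In the smooth case it is the usual real locus.

Each distribution of signs has a second meaning on the other side. The signs $\eta$ define the real line bundle $\mathcal O(\sum_{\eta_v=-1}D_v)$ on $P$, and we write $\cL_\eta$ for its integral orientation sheaf on $\R P$. Likewise $\varepsilon$ defines a sheaf $\cL_\varepsilon$ on $\R\check P$. When all signs are positive these sheaves are constant, and we write simply $X$ and $\check X$.

\subsection{Main results}

\begin{thmint}\label{main}
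For all $\varepsilon$, $\eta$, $q$ and all sufficiently small $t>0$, there is a homomorphism
\[ \Phi^q: H^q(\R X_\varepsilon,\cL_\eta)\longrightarrow H^q(\R\check X_\eta,\cL_\varepsilon) \]
and one in the opposite direction, such that both composites are multiplication by $2^{n+2r}$. In particular
\[ H^q(\R X,\Z[\tfrac12])\cong H^q(\R\check X,\Z[\tfrac12]). \]
\end{thmint}

Thus $\R X$ and $\R\check X$ have the same rational Betti numbers and the same odd torsion. In contrast with the complex case, the degree is not reflected, and ordinary cohomology suffices in the presence of orbifold points. We deduce Theorem \ref{main} from a statement on the dual Landau--Ginzburg models of Clarke \cite{Cl}, Theorem \ref{LG}, which also applies to Berglund--H\"ubsch pairs.

The failure of $\Phi^q$ to be an isomorphism at $2$ detects the complex geometry. For a homomorphism $\phi$ with finite kernel and cokernel, put $\ind\phi=|\coker\phi|/|\ker\phi|$. We write $e$ for the topological Euler characteristic.

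\begin{thmint}\label{two}
If $T$ and $\check T$ are unimodular, then for all $\varepsilon$ and $\eta$
\[ \prod_q(\ind\Phi^q)^{(-1)^q}=2^{\,\kappa},\qquad \kappa=\sum_p(p+r)\,\chi(\check X,\Omega^p). \]
For $n=3$ we have $\kappa=e(\check X)/2$.
\end{thmint}

Both theorems have counterparts in the setting of \cite{CBM,AP1,Ma}, where there is no ambient toric variety. Let $X\to B$ and $\check X\to B$ be the dual torus fibrations of Gross \cite{Gr} over a compact simple affine $3$-manifold. Let $\Sigma_\tau\subset X$ be the real locus twisted by a section $\tau$, and let $\Sigma$ and $\check\Sigma$ be the untwisted real loci. The line bundle mirror to $\tau$ gives a rank one local system $\cL_\tau$ on $\check\Sigma$, defined in \S\ref{gross:sheaves}.

\begin{thmint}\label{syz}
There are homomorphisms $\Phi^q:H^q(\Sigma_\tau,\Z)\to H^q(\check\Sigma,\cL_\tau)$ whose kernels and cokernels are killed by $8$, and
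\[ \prod_q(\ind\Phi^q)^{(-1)^q}=2^{-e(X)/2}. \]
If $B\cong S^3$ and $\Sigma$ is the disjoint union of two rational homology spheres, then so is $\check\Sigma$, and
\[ |H_1(\check\Sigma,\Z)|=2^{-e(X)/2}\,|H_1(\Sigma,\Z)|. \]
\end{thmint}

\subsection{The method and related work}
A smooth torus fibre meets the real locus in a vector space over $\Z_2$, or in a torsor under one. The dual fibre meets the mirror real locus in the dual vector space. The map $\Phi$ is the finite Fourier transform between functions on these two sets. For algebraic varieties we do not construct a fibration. We compute the cohomology of the real locus by a complex of common eigenspaces of translations and characters of $\Z_2^{\,n+2r}$. The Fourier transform exchanges these two kinds of operators.

Several ingredients come from elsewhere. The Cayley trick and the poset of orthogonal pairs of cones are used by Harder and Lee \cite{HL} in their proof of Hodge number duality for Clarke pairs. Decomposition into characters underlies the formula of Suciu--Trevisan and Choi--Park \cite{Su,CP} for real toric spaces, which corresponds to the case of a constant potential. Lemma \ref{trop} is a homological form of Viro's theorem. Finally, the points and the lines of the Fano plane are the classical example in Sunada's construction of isospectral manifolds \cite{Sun}, and the torsion homology of Sunada pairs was studied by Bartel and Page \cite{BP}. The untwisted case of Theorem \ref{syz} rests on the observation that mirror real loci form a branched version of such a pair.

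\subsection{Structure of the paper}
Section \ref{setup} introduces real toric orbifolds and dual pairs. In Section \ref{model} we construct the cellular complex. Section \ref{fourier} contains the proof of Theorem \ref{main}, and Section \ref{prime2} that of Theorem \ref{two}. In Section \ref{gross} we prove Theorem \ref{syz} and apply it to the quintic.

\section{Real toric orbifolds and dual pairs}\label{setup}

Let $M$ and $N$ be dual lattices of rank $\ell$, and put $M_2=M/2M$, $N_2=N/2N$.

\begin{defi}
A \emph{central configuration} in $M$ is a finite set $A\subset M\setminus\{0\}$ with a function $h:A\cup\{0\}\to\R$, $h(0)=0$, satisfying the following. The lower convex hull of the graph of $h$ induces a triangulation of $\conv(A\cup\{0\})$ with vertex set $A\cup\{0\}$, and $0$ is a vertex of every maximal simplex. We call $\alpha\subset A$ a \emph{cone} if $\alpha\cup\{0\}$ is a simplex. The empty set is a cone.

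A \emph{dual pair} consists of central configurations $(A,h)$ in $M$ and $(\check A,\check h)$ in $N$ such that $\inn ab\ge0$ for all $a\in A$, $b\in\check A$.
\end{defi}

Cones are linearly independent sets, and they span a simplicial fan. We fix a dual pair and a function $s:A\sqcup\check A\to\{\pm1\}$. The letters $\alpha$ and $\beta$ denote cones of $A$ and of $\check A$ respectively.

\subsection{The real locus}\label{realtoric}
Let $Z$ be the toric Deligne--Mumford stack \cite{BCS} defined by the fan of $\check A$, with the elements of $\check A$ as ray generators. Its nonnegative part is a manifold with corners
\[ Z_{\ge0}=\bigsqcup_\beta O_\beta,\qquad O_\beta=N_\R/\R\beta, \]
with charts $[0,\infty)^\beta\times O_\beta$. The real locus is
\[ \R Z=(N_2\times Z_{\ge0})/\sim,\qquad (u,p)\sim(u+b,p)\quad\text{for } p\in O_\beta,\ b\in\beta. \]
Indeed, the chart of $Z$ attached to $\beta$ is $[(\mathbb A^\beta\times T_N)/\mathbb G_m^\beta]$, where $T_N=N\otimes\mathbb G_m$. By Hilbert's Theorem 90, its real points up to isomorphism form the space $(\R^\beta\times T_N(\R))/(\R^*)^\beta$, and this gives the description above.

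The projection $\pi:\R Z\to Z_{\ge0}$ is proper with finite fibres. We call the images of the sets $\{u\}\times O_\beta$ the \emph{orthants} of $\R Z$. They form a finite stratification by Euclidean spaces.

Define a sheaf $\cL_s$ on $\R Z$ as follows. A section over an open set is a locally constant $\Z$-valued function $\phi$ on its preimage in $N_2\times Z_{\ge0}$, such that
\[ \phi(u+b,p)=s_b\,\phi(u,p)\qquad\text{for } p\in O_\beta,\ b\in\beta. \]
This is the orientation sheaf of $\mathcal O(\sum_{s_b=-1}D_b)$. It is constant on each orthant. Its stalks are $\Z$, except at orbifold points whose stabiliser reverses the line, where they vanish. The same definitions apply to $P$ and $\check P$, and give the sheaves $\cL_\eta$ and $\cL_\varepsilon$ of the introduction.

\subsection{The potential}
For $a\in A$ the monomial $x^a$ is a continuous function on $\R Z$. At a point $(u,p)$ with $p\in O_\beta$, it equals $(-1)^{\inn au}e^{-\inn ap}$ if $a\perp\beta$, and it vanishes otherwise. Put
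\[ \mu_0=1,\qquad \mu_a=-s_a\,t^{h(a)}x^a\quad(a\in A),\qquad w=\sum_{a\in A\cup\{0\}}\mu_a . \]
Exchanging $A$ and $\check A$ we obtain $\check Z$, $\check\cL_s$ and $\check w$. Thus the signs on $A$ enter the potential $w$ and the sheaf $\check\cL_s$, while the signs on $\check A$ enter $\check w$ and $\cL_s$.

\begin{thm}\label{LG}
For all $k$ and all sufficiently small $t>0$, there are homomorphisms in both directions between
\[ H^k_c(\{w\ge0\},\cL_s)\quad\text{and}\quad H^k_c(\{\check w\ge0\},\check\cL_s) \]
whose composites are multiplication by $2^\ell$.
\end{thm}

We write $A_\beta=(A\cup\{0\})\cap\beta^\perp$. Since the pairing between $A$ and $\check A$ is nonnegative, $\conv A_\beta$ is a face of $\conv(A\cup\{0\})$. Its triangulation is the one induced by $h|_{A_\beta}$, and its maximal simplices again contain $0$.

\section{A cellular model}\label{model}

On the group $\Z^{N_2}$ of functions $N_2\to\Z$, consider the involutions
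\[ (\chi_a\phi)(u)=(-1)^{\inn au}\phi(u),\qquad (\theta_b\phi)(u)=\phi(u+b)\qquad(a\in M,\ b\in N). \]
For each pair of cones with $\alpha\perp\beta$, put $d(\alpha,\beta)=\ell-|\alpha|-|\beta|$ and
\[ V(\alpha,\beta)=\{\phi\in\Z^{N_2}\ :\ \chi_a\phi=s_a\phi\ \ \forall a\in\alpha,\quad \theta_b\phi=s_b\phi\ \ \forall b\in\beta\}. \]
Deleting an element $c$ from $\alpha\sqcup\beta$ enlarges this group. Fix a total order on $A\sqcup\check A$, and multiply the resulting inclusion by $(-1)^j$, where $j$ is the number of elements of $\alpha\sqcup\beta$ after $c$. The sum of these maps is a differential on
\[ C^k=\bigoplus_{\alpha\perp\beta,\ d(\alpha,\beta)=k}V(\alpha,\beta). \]

\begin{prop}\label{cell}
For all sufficiently small $t>0$ we have $H^k_c(\{w\ge0\},\cL_s)\cong H^k(C^\bullet)$.
\end{prop}

We will replace $\{w\ge0\}$ first by a tropical set and then by a set with an evident cell structure. We use the following consequence of the long exact sequence of a closed subset. If a locally closed set $W\subset\R Z$ meets every orthant in a set with $H^*_c(\,\cdot\,,\Z)=0$, then $H^*_c(W,\cL_s)=0$.

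\subsection{Dominant monomials}
Let $\rho=\max|\mu_a|$, where $a$ runs over $A\cup\{0\}$. For $R>0$ and $p\in O_\beta$ put
\[ \gamma_R(p)=\{a\in A_\beta\ :\ |\mu_a(p)|\ge e^{-R}\rho(p)\}. \]

\begin{lem}\label{dominant}
Given $R$, if $t$ is small enough, then $\gamma_R(p)$ is a simplex for all $\beta$ and all $p\in O_\beta$.
\end{lem}

\begin{proof}
Suppose that the nonempty set $\gamma\subset A_\beta$ is not a simplex. The function
\[ \delta(p)=\max_{a\in\gamma}\big(h(a)+\inn ap\big)-\min_{a\in A_\beta}\big(h(a)+\inn ap\big) \]
on $O_\beta$ is positive, because the set where the minimum is attained is always a simplex. It is piecewise affine with finitely many pieces, so it attains its infimum $\delta_0>0$. With $\lambda=-\log t$ we get
\[ \log\rho(p)-\min_{a\in\gamma}\log|\mu_a(p)|=\lambda\,\delta(p/\lambda)\ge\lambda\delta_0 . \]
This exceeds $R$ for small $t$. There are finitely many pairs $(\beta,\gamma)$.
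\end{proof}

\subsection{Passing to the tropical limit}
On $\R Z$ define the continuous functions
\[ \rho_+=\max_a\mu_a\ge1,\qquad \rho_-=\max\big(0,\max_a(-\mu_a)\big), \]
where $a$ runs over $A\cup\{0\}$. Let $S=\{\rho_-\le\rho_+\}$.

\begin{lem}\label{trop}
For small $t$ we have $H^*_c(\{w\ge0\},\cL_s)\cong H^*_c(S,\cL_s)$.
\end{lem}

\begin{proof}
Let $K=|A|+1$ and consider the open sets
\[ U_0=\{K\rho_+<\rho_-\},\qquad U_1=\{\rho_+<\rho_-\},\qquad U_2=\{w<0\}. \]
Both $U_1$ and $U_2$ contain $U_0$ and are contained in $\{\rho_+<K\rho_-\}$. It suffices to show that $H^*_c(U_i\setminus U_0,\cL_s)=0$ for $i=1,2$, since both groups in the statement are then isomorphic to $H^*_c(\R Z\setminus U_0,\cL_s)$. By Poincar\'e duality, it is enough to show that on each orthant the inclusions $U_0\subset U_i$ are homotopy equivalences.

Fix an orthant and identify it with $O_\beta$. Each $\mu_a$ with $a\in A_\beta$ has constant sign there. The nonzero elements of a simplex $\gamma\subset A_\beta$ are linearly independent. So we can choose $\xi_\gamma\in N_\R/\R\beta$ with $\inn a{\xi_\gamma}=\operatorname{sign}\mu_a$ for all $a\in\gamma\setminus\{0\}$. Let $c\ge1$ bound all the numbers $|\inn a{\xi_\gamma}|$, for all orthants. It does not depend on $t$. Choose $R$ with $e^R>cK^2$, and then $t$ as in Lemma \ref{dominant}.

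The sets $\{p:\gamma_R(p)\subset\gamma\}$, with $\gamma$ a simplex, are open and cover $O_\beta$. Gluing the $\xi_\gamma$ by a partition of unity gives a smooth vector field $\xi$, which is bounded and hence complete. At a point $p$ it satisfies
\[ \xi\mu_a=-|\mu_a|\quad\text{for } a\in\gamma_R(p)\setminus\{0\},\qquad |\xi\mu_a|\le c\,e^{-R}\rho\quad\text{for } a\notin\gamma_R(p). \]

The boundaries of $U_0$, $U_1$ and $U_2$ lie in the band $K^{-1}\le\rho_-/\rho_+\le K$. There we have $\rho_\pm\ge\rho/K>e^{-R}\rho$. Hence, near the band, $\log\rho_-$ increases at unit speed along the flow of $\xi$, while $\rho_+$ does not increase. Moreover, on the band,
\[ \xi w\le-\rho_-+cKe^{-R}\rho<0. \]
So the forward flow preserves each of the three open sets, and at time $2\log K+1$ it has carried $U_1$ and $U_2$ into $U_0$. This map is a homotopy inverse of each inclusion.
\end{proof}

\subsection{Removing the unbounded regions}
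Let
\[ E=\{-1\le\mu_a<1\ \text{ for all } a\in A\}. \]
This is the open subset of $S$ where $\mu_a<1$ for all $a\in A$.

\begin{lem}\label{excise}
We have $H^*_c(E,\cL_s)\cong H^*_c(S,\cL_s)$.
\end{lem}

\begin{proof}
On an orthant over $O_\beta$, the set $S\setminus E$ is the union of the closed convex polyhedra $G_a=\{|\mu_a|=\rho\}$, where $a\in A_\beta\setminus\{0\}$ and $\mu_a>0$. By Mayer--Vietoris it suffices to show that $H^*_c(G,\Z)=0$ for every nonempty intersection $G=\bigcap_{a\in\alpha}G_a$ of these.

Such an $\alpha$ is a simplex which does not contain $0$. It lies in the facet opposite to $0$ of a maximal simplex of $\conv A_\beta$. No other maximal simplex has this facet, because all of them contain $0$. Thus $\alpha$ lies in a proper face of $\conv A_\beta$. Choose a vector $\zeta$ such that $\inn\cdot\zeta$ is not constant on $A_\beta$ and takes its minimum at every point of $\alpha$. Then $\zeta$ belongs to the recession cone of $G$, and $-\zeta$ does not. A closed convex polyhedron with this property is homeomorphic to a closed half-space, so $H^*_c(G,\Z)=0$.
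\end{proof}

\subsection{Proof of Proposition \ref{cell}}
Let $Q\subset Z_{\ge0}$ be the set where $|\mu_a|\le1$ for all $a\in A$. Let $Q_{\alpha,\beta}\subset Q\cap O_\beta$ be the subset where equality holds exactly for $a\in\alpha$. By the definition of the triangulation of $\conv A_\beta$, it is nonempty precisely when $\alpha$ is a cone orthogonal to $\beta$. It is then a relatively open convex polyhedron of dimension $d(\alpha,\beta)$.

In the chart $[0,\infty)^\beta\times O_\beta$, the functions $-\log|\mu_a|$ with $a\in\alpha$ are independent affine functions of the second factor. So near a point of $Q_{\alpha,\beta}$ the space $Q$ is modelled on $[0,\infty)^{\alpha\sqcup\beta}\times\R^{d(\alpha,\beta)}$. It is therefore an oriented manifold with corners, whose open faces are the cells $Q_{\alpha,\beta}$.

The set $E$ is open in $\pi^{-1}(Q)$. Hence $\mathcal V=\pi_!(\cL_s|_E)$ is a subsheaf of $(\pi_*\cL_s)|_Q$, which is in turn a subsheaf of the constant sheaf $\Z^{N_2}$. At $p\in Q_{\alpha,\beta}$, the stalk of $\pi_*\cL_s$ consists of the functions $\phi$ with $\theta_b\phi=s_b\phi$ for all $b\in\beta$. The point $(u,p)$ lies in $E$ if and only if $\mu_a(u,p)=-1$ for all $a\in\alpha$, that is, $(-1)^{\inn au}=s_a$. A function is supported on these $u$ if and only if $\chi_a\phi=s_a\phi$ for all $a\in\alpha$. Thus $\mathcal V$ is constant on $Q_{\alpha,\beta}$, with stalk $V(\alpha,\beta)$.

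Filtering $Q$ by the dimension of the cells, we see that $H^*_c(E,\cL_s)=H^*_c(Q,\mathcal V)$ is computed by a complex with terms $C^k$. Its differential is the sum of the inclusions between stalks, multiplied by the incidence signs. Orient each cell so that its inward normals, in the chosen order, followed by a positive basis of the cell, give the orientation of $Q$. Up to an overall sign, the incidence signs are then those used to define $C^\bullet$. Lemmas \ref{trop} and \ref{excise} complete the proof. \qed

\section{The Fourier transform}\label{fourier}

\subsection{Proof of Theorem \ref{LG}}
Define $F:\Z^{N_2}\to\Z^{M_2}$ by
\[ (F\phi)(u')=\sum_{u\in N_2}(-1)^{\inn{u'}u}\phi(u), \]
and define $\check F:\Z^{M_2}\to\Z^{N_2}$ in the same way. Then
\begin{equation}\label{relations}
F\chi_a=\theta_aF,\qquad F\theta_b=\chi_bF,\qquad \check FF=2^\ell,\qquad F\check F=2^\ell .
\end{equation}
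Apply Proposition \ref{cell} to $(\check Z,\check w)$, with the same order on $A\sqcup\check A$. The resulting complex $\check C^\bullet$ is indexed by the same pairs $\alpha\perp\beta$, in the same degrees and with the same signs. Its summands are
\[ \check V(\alpha,\beta)=\{\psi\in\Z^{M_2}\ :\ \theta_a\psi=s_a\psi\ \ \forall a\in\alpha,\quad \chi_b\psi=s_b\psi\ \ \forall b\in\beta\}. \]
By \eqref{relations}, $F$ maps $V(\alpha,\beta)$ into $\check V(\alpha,\beta)$. It commutes with the inclusions, so it is a map of complexes $C^\bullet\to\check C^\bullet$. Likewise $\check F$ is a map $\check C^\bullet\to C^\bullet$, and both composites are $2^\ell$. \qed

\subsection{The Cayley pair}\label{cayley}
We return to the data of \S\ref{intro:BB} and recall some properties of dual nef partitions \cite{Bo,BB}. The functions $\varphi_i(v)=-\min_{m\in\Delta_i}\inn mv$ are nonnegative and convex. They are integral and linear on the cone over each face of $\nabla$, and their sum equals $1$ on $\partial\nabla$. Each lattice point $v\in\partial\nabla$ lies in exactly one $\nabla_j$, and then $\varphi_i(v)=\delta_{ij}$. The same holds with $\Delta$ and $\nabla$ exchanged.

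Put $N=N_0\oplus\Z^r$ and $M=M_0\oplus\Z^r$, so that $\ell=n+2r$. Let $e_i$ and $e_i^*$ be dual bases of the new summands. For vertices $v\in\nabla_i$ of $\check T$ and $m\in\Delta_i$ of $T$, write $\bar v=v+e_i$ and $\bar m=m+e_i^*$. Set
\[ \check A=\{\bar v\}\cup\{e_1,\dots,e_r\},\qquad A=\{\bar m\}\cup\{e_1^*,\dots,e_r^*\}. \]
The pairing between these sets is nonnegative, since $\inn mv\ge-\delta_{ij}$ for $m\in\Delta_i$ and $v\in\nabla_j$.

The set $\check A$ lies on an affine hyperplane at height one, and it generates the cone $\{(v,z):z_i\ge\varphi_i(v)\}$. The function $(v,z)\mapsto\check h(v)$ is convex on this cone. Its maximal domains of linearity are spanned by $e_1,\dots,e_r$ together with the $\bar v$, for $v$ in a maximal simplex of $\check T$. So it makes $\check A$ a central configuration. The same argument applies to $A$, and we have a dual pair. We choose the signs
\[ s_{\bar m}=-\varepsilon_m,\qquad s_{\bar v}=-\eta_v,\qquad s_{e_i}=s_{e_i^*}=1 . \]

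\subsection{Proof of Theorem \ref{main}}
The stack $Z$ is the total space of the bundle $\bigoplus_i\mathcal O(-\sum_{v\in\nabla_i}D_v)$ over $P$. If $p_i=x^{e_i^*}$ are the fibre coordinates, then
\[ w=1+p_1f_1+\dots+p_rf_r . \]
Since the $\varphi_i$ are integral and linear on each cone, the bundle is trivial on each chart of $P$. Thus $\operatorname{pr}:\R Z\to\R P$ is a real vector bundle of rank $r$, and it preserves stabilisers. Its determinant is $\mathcal O(-\sum_vD_v)$, so its orientation sheaf is $\cL_{-1}$. The projection $N\to N_0$ sends $\bar v$ to $v$ and $e_i$ to $0$, so our choice of $s$ gives $\cL_s=\operatorname{pr}^{-1}\cL_{-\eta}$.

Over a point outside $\R X_\varepsilon$, the fibre of $\{w\ge0\}$ is a closed half-space, which has no compactly supported cohomology. Over $\R X_\varepsilon$, the set $\{w\ge0\}$ is the whole bundle. Since $\R X_\varepsilon$ is compact, the Thom isomorphism gives
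\[ H^{q+r}_c(\{w\ge0\},\cL_s)\cong H^q(\R X_\varepsilon,\cL_{-\eta}\otimes\cL_{-1})=H^q(\R X_\varepsilon,\cL_\eta). \]
Symmetrically, $H^{q+r}_c(\{\check w\ge0\},\check\cL_s)\cong H^q(\R\check X_\eta,\cL_\varepsilon)$. The theorem now follows from Theorem \ref{LG}. \qed

\subsection{Connected components}
Taking $q=0$ and $\eta\equiv1$ gives a formula for the number of components. Unlike the connectedness criteria of \cite{Ma,MR}, it requires no vanishing hypothesis.

\begin{cor}
The number of connected components of $\R X_\varepsilon$ equals the number of components of $\R\check X$ on which $\cL_\varepsilon$ is isomorphic to the constant sheaf $\Z$.
\end{cor}

\section{The prime two}\label{prime2}

Assume that $T$ and $\check T$ are unimodular. Then every cone of the Cayley pair is part of a lattice basis. Define
\[ \Theta(y)=\sum_{\alpha\perp\beta}(-1)^{d}\,y^{|\beta|}(1+y)^{d},\qquad d=d(\alpha,\beta). \]
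We express both sides of Theorem \ref{two} in terms of this polynomial.

\subsection{Determinants}

\begin{lem}\label{det}
The map $F:V(\alpha,\beta)\to\check V(\alpha,\beta)$ is injective, of index $2^\nu$ with $\nu=|\beta|\,2^d+d\,2^{d-1}$.
\end{lem}

\begin{proof}
The equations $(-1)^{\inn au}=s_a$, $a\in\alpha$, define an affine subspace of $N_2$. It consists of $2^d$ cosets of the span of $\beta$. So $V(\alpha,\beta)$ has a basis of $2^d$ functions, each equal to $\pm1$ on one coset and to $0$ elsewhere. They are orthogonal, of squared norm $2^{|\beta|}$. Likewise $\check V(\alpha,\beta)$ has an orthogonal basis of $2^d$ functions of squared norm $2^{|\alpha|}$. Since $F$ multiplies squared norms by $2^\ell$,
\[ |\det F|^2=\big(2^{\ell+|\beta|-|\alpha|}\big)^{2^d}=\big(2^{d+2|\beta|}\big)^{2^d}. \qedhere \]
\end{proof}

\subsection{Hodge numbers}

\begin{lem}\label{chiy}
We have $\Theta(y)=(-y)^r\sum_p\chi(\check X,\Omega^p)\,y^p$.
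\end{lem}

\begin{proof}
For a complex variety $W$, let $[W]=E(W;z,1)$, where $E$ is the Hodge--Deligne polynomial. If $W$ is smooth and projective, then $[W]=\sum_p\chi(W,\Omega^p)(-z)^p$. We use the formula of Danilov and Khovanskii \cite{DK}: a nondegenerate hypersurface $H$ in a $j$-dimensional torus, with $j$-dimensional Newton polytope $\Gamma$, satisfies
\begin{equation}\label{DKf}
z\,[H]=(z-1)^j-(-1)^jh^*_\Gamma(z),
\end{equation}
where $h^*_\Gamma$ is the Ehrhart $h^*$-polynomial. For small $t$, all the polynomials below are nondegenerate, because their coefficients induce triangulations \cite{GKZ}.

Let $g=\check w-1$. On the vector bundle $\check Z\to\check P$, this function is linear on the fibres, and it vanishes identically exactly on the fibres over $\check X_\eta$. Therefore
\[ [g=0]-[g=1]=z^r[\check X]. \]
We compute the left side on the torus orbit of a cone $\alpha$, which has dimension $k=\ell-|\alpha|$. There $g$ has Newton polytope $\Gamma=\conv(\check A\cap\alpha^\perp)$. Suppose that $\Gamma$ is nonempty, of dimension $j-1$. The Newton polytope of $g-1$ is a pyramid of height one over $\Gamma$, so it has the same $h^*$-polynomial. Since the triangulation is unimodular,
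\[ h^*_\Gamma(z)=\sum_{\beta\perp\alpha}z^{|\beta|}(1-z)^{j-|\beta|}. \]
Apply \eqref{DKf} to both hypersurfaces, after splitting off tori of dimensions $k-j+1$ and $k-j$. We find that the orbit contributes
\[ (-1)^j(z-1)^{k-j}h^*_\Gamma(z)=\sum_{\beta\perp\alpha}(-z)^{|\beta|}(z-1)^{k-|\beta|}. \]
The right side is also correct when $\Gamma$ is empty, since $g$ then vanishes on the orbit. Sum over $\alpha$ and put $z=-y$.
\end{proof}

\subsection{Proof of Theorem \ref{two}}
Consider an injective map of bounded complexes with finite cokernel. By the long exact sequence, the alternating product of its indices on cohomology equals the alternating product of its indices on cochains. The exponent $\nu$ in Lemma \ref{det} is the derivative of $y^{|\beta|}(1+y)^d$ at $y=1$. Since $\Phi^q$ is induced by $F$ in degree $q+r$,
\[ \log_2\prod_q(\ind\Phi^q)^{(-1)^q}=(-1)^r\Theta'(1). \]
By Lemma \ref{chiy} this equals $\sum_p(p+r)\chi(\check X,\Omega^p)$. For $n=3$, Serre duality gives $\chi(\mathcal O)=\chi(\Omega^3)=0$ and $\chi(\Omega^2)=-\chi(\Omega^1)=e(\check X)/2$. Hence $\kappa=e(\check X)/2$. \qed

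\section{Lagrangian fibrations and the real quintic}\label{gross}

\subsection{The two sheaves on the base}\label{gross:sheaves}
We recall the setting from \cite{Gr,CBMS,CBM,Ma}, using the topological model of the fibrations. The discriminant is a trivalent graph in $B$. Let $j:B_0\to B$ be the inclusion of its complement, and let $\Lambda\subset TB_0$ be the lattice of integral vectors. The manifolds $X$ and $\check X$ compactify $T^*B_0/\Lambda^*$ and $TB_0/\Lambda$.

The monodromy of $\Lambda^*$ around an edge is a primitive transvection. At a positive vertex, the local monodromy group consists of the transvections which fix a given primitive plane in $\Lambda^*$. At a negative vertex the same holds for $\Lambda$. If $v_\pm$ are the numbers of positive and negative vertices, then $e(X)=v_+-v_-$.

A section $\tau$ has a class in $H^1(B,j_*\Lambda^*)$, represented by a cocycle $\tau_{ik}$ on a covering $\{U_i\}$. The real locus $\Sigma_\tau$ is a closed $3$-manifold, and its projection $\pi_\tau:\Sigma_\tau\to B$ is a finite branched covering. Over $U_i\cap B_0$ it is identified with $\Lambda^*\otimes\Z_2$, and these identifications differ by the translations $\tau_{ik}$. The projection $\check\pi:\check\Sigma\to B$ is a branched covering which equals $\Lambda\otimes\Z_2$ over $B_0$.

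The preimage of the discriminant is a graph, so it separates no connected open subset of either real locus. In particular, the locally constant functions $u'\mapsto(-1)^{\inn{\tau_{ik}}{u'}}$ extend to $\check\pi^{-1}(U_i\cap U_k)$. We define $\cL_\tau$ to be the local system on $\check\Sigma$ with fibre $\Z$ and these transition functions. For the same reason, the sheaves
\[ \mathcal V=\pi_{\tau*}\Z,\qquad \check{\mathcal V}=\check\pi_*\cL_\tau \]
satisfy $\mathcal V=j_*j^*\mathcal V$ and $\check{\mathcal V}=j_*j^*\check{\mathcal V}$. Their cohomology groups are $H^q(\Sigma_\tau,\Z)$ and $H^q(\check\Sigma,\cL_\tau)$.

\subsection{Proof of Theorem \ref{syz}}
Over $B_0$, the sheaf $\mathcal V$ is glued from the functions on $\Lambda^*\otimes\Z_2$ by the operators $\theta_{\tau_{ik}}$. The sheaf $\check{\mathcal V}$ is glued from the functions on $\Lambda\otimes\Z_2$ by the operators $\chi_{\tau_{ik}}$. The Fourier transform commutes with the monodromy, and by \eqref{relations} it intertwines the two gluings. Applying $j_*$, we obtain $F:\mathcal V\to\check{\mathcal V}$ and $\check F:\check{\mathcal V}\to\mathcal V$, with both composites equal to $8$. Let $\Phi^q$ be the map induced by $F$.

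Next we compute the index of $F$ on stalks. Each stalk has an orthogonal basis formed by the indicator functions of the orbits of the local monodromy. If the stalks have rank $\nu$, then as in Lemma \ref{det}
\[ |\det F|^2=8^\nu\,\prod|O|\Big/\prod|O'|, \]
where $O$ and $O'$ run over the orbits in $\Lambda^*\otimes\Z_2$ and in $\Lambda\otimes\Z_2$. Away from the vertices, the orbits have the same sizes on both sides. At a positive vertex the sizes are $(1,1,1,1,4)$ and $(1,1,2,2,2)$ respectively. At a negative vertex they are exchanged. So $\log_2|\det F|$ equals $\frac32\nu$, corrected by $-\frac12$ at a positive vertex and by $+\frac12$ at a negative one.

Triangulate $B$ compatibly with the discriminant and use simplicial cochains. The alternating sum of the ranks $\nu$ is $e(\Sigma_\tau)=0$. Therefore
\begin{equation}\label{index3}
\log_2\prod_q(\ind\Phi^q)^{(-1)^q}=\frac{v_--v_+}2=-\frac{e(X)}2 .
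\end{equation}

Finally, let $\tau=0$ and $B\cong S^3$, and suppose that $\Sigma$ consists of two rational homology spheres. Then $\check\Sigma$ has the same rational Betti numbers, so it also consists of two rational homology spheres. For both manifolds $H^1=0$ and $H^2\cong H_1$ is finite. Hence
\[ \ind\Phi^1=1,\qquad \ind\Phi^2=|H_1(\check\Sigma,\Z)|/|H_1(\Sigma,\Z)|. \]
By \eqref{index3}, it remains to show that $\ind\Phi^0=\ind\Phi^3$.

On each side the global monodromy has two orbits, namely the origin and its complement. So $H^0$ has a basis formed by the delta function $\delta_0$ and the constant $1$. Since $F\delta_0=1$ and $F1=8\delta_0$, we get $\ind\Phi^0=8$. The group $H^3(B,\mathcal V)=H^3_c(B_0,\mathcal V)$ is the group of coinvariants of the monodromy. The map $\phi\mapsto(\phi(0),\sum_u\phi(u))$ identifies it with $\Z^2$, and similarly for $\check{\mathcal V}$. Since $(F\phi)(0)=\sum_u\phi(u)$ and $\sum_{u'}(F\phi)(u')=8\phi(0)$, we get $\ind\Phi^3=8$. \qed

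\subsection{The real quintic}
Arg\"uz and Prince \cite{AP2} conjectured that $H^1$ and $H^2$ of the untwisted real locus are $2$-primary for Calabi--Yau complete intersections in toric Fano varieties. By Theorem \ref{syz}, this property holds for $X$ if and only if it holds for $\check X$.

They proved it for the mirror quintic, with the fibration of \cite{Gr}: its real locus is the disjoint union of $S^3$ and a rational homology sphere without odd torsion. We apply Theorem \ref{syz}, with the roles of the two fibrations exchanged. Since the mirror quintic has Euler characteristic $200$, we obtain the following.

\begin{cor}
The untwisted real quintic $\Sigma$ is the disjoint union of $S^3$ and a rational homology sphere whose first homology is a $2$-group. If $\check\Sigma$ is the untwisted real mirror quintic, then
\[ |H_1(\check\Sigma,\Z)|=2^{100}\,|H_1(\Sigma,\Z)|. \]
\end{cor}

\end{document}
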